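\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rr}{\Upsilon}
\newcommand{\lah}{\alpha_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\Az}{{\rm(A0)}}
\newcommand{\Ao}{{\rm(A1)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
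\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill$\Box$\bigskip}}
\allowdisplaybreaks

\title[L\'evy-type operators without cancellation]{Fundamental solution for non-symmetric L\'evy-type operators without cancellation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_t=\LL$ for
$$
\LL f(x)=b(x)\cdot\nabla f(x)+\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\,z\cdot\nabla f(x)\big)\kappa(x,z)J(z)\,dz\,,
$$
where $\kappa J$ is comparable to a unimodal L\'evy density with lower scaling index $\lah>0$. For $\beta$-H\"older coefficients we show that a unique classical fundamental solution exists whenever $\lah+\beta>1$. This range is optimal, and no cancellation of the internal drift is required. Under a weaker assumption of Dini type we bound the heat kernel from above and below by dilations of the isotropic heat kernel, centred along the flow of the effective drift. Cancellation turns out to be necessary and sufficient for the flow to drop out of the estimates.
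\end{abstract}

\maketitle

\section{Introduction}

Heat kernels of non-local operators with non-symmetric, position dependent jump intensities have been constructed in a long series of papers, among them \cite{CZ1}, \cite{Jin}, \cite{CZ2}, \cite{GS2}, \cite{S}, \cite{CZ3}, \cite{KKS}, \cite{MS}. When the order of the operator does not exceed one, the drift created by non-symmetric jumps may dominate the jumps themselves. It is then usually tamed by a cancellation condition. Our purpose is to dispense with such conditions for
\begin{equation}\label{e:L}
\LL f(x):=b(x)\cdot\nabla f(x)+\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\,z\cdot\nabla f(x)\big)\kappa(x,z)J(z)\,dz\,.
\end{equation}

We work in the setting of Szczypkowski \cite{S}, to which we add a bounded continuous drift $b\colon\Rd\to\Rd$. Let $\nu\colon[0,\infty)\to[0,\infty]$ be non-increasing, with $0<\int_{\Rd}(1\land|x|^2)\nu(|x|)dx<\infty$, and put
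$$
h(r):=\int_{\Rd}\Big(1\land\frac{|x|^2}{r^2}\Big)\nu(|x|)dx\,,\qquad K(r):=r^{-2}\int_{|x|<r}|x|^2\nu(|x|)dx\,,\qquad r>0\,.
$$
Throughout the paper $J$ and $\kappa$ are Borel functions satisfying
\begin{equation}\label{e:comp}
c_J^{-1}\nu(|z|)\leq J(z)\leq c_J\,\nu(|z|)\,,\qquad 0<\kappa_0\leq\kappa(x,z)\leq\kappa_1\,,
\end{equation}
and the \emph{weak scaling condition} holds with some $\lah\in(0,2]$ and $C_h\geq1$:
\begin{equation}\label{e:wlsc}
h(r)\leq C_h\lambda^{\lah}h(\lambda r)\,,\qquad r,\lambda\in(0,1]\,.
\end{equation}
The \emph{effective drift} at scale $r>0$ is the sum of $b$ and the internal drift,
$$
b_r(x):=b(x)+\int_{\Rd}z\big(\ind_{|z|<r}-\ind_{|z|<1}\big)\kappa(x,z)J(z)\,dz\,.
$$
By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ that vanishes at $0$ and is constant on $[1,\infty)$. We use two sets of assumptions.
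\begin{enumerate}
\item[\Az:] there is a modulus $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$ such that $|\kappa(x,z)-\kappa(y,z)|\leq\omega(|x-y|)$ for all $x,y,z$, and
$$|b_r(x)-b_r(y)|\leq\omega(r)\,rh(r)\,,\qquad |x-y|\leq r\leq1\,;$$
\item[\Ao:] there are $\beta\in(0,1)$ with $\lah+\beta>1$ and $\kappa_2>0$ such that for all $x,y,z$,
$$|b(x)-b(y)|+|\kappa(x,z)-\kappa(y,z)|\leq\kappa_2|x-y|^\beta.$$
\end{enumerate}

\begin{fact}\label{f:1}
\Ao{} implies \Az.
\end{fact}

\noindent
The short proof is in Section~\ref{s:app}.

For comparison, the main theorem of \cite{S} concerns $b=0$ and $\beta$-H\"older $\kappa$, and it requires both of the cancellation conditions
\begin{align}
|b_r(x)|&\leq\kappa_3\,rh(r)\,,&& r\in(0,1]\,,\label{e:canc}\\
|b_r(x)-b_r(y)|&\leq\kappa_4|x-y|^\beta\,rh(r)\,,&& r\in(0,1]\,.\label{e:cancH}
\end{align}
In addition, either $\lah=1$, or $h$ has upper scaling of index less than one, $\lah>1/2$ and $\lah+\beta>1$. We obtain the same conclusion from $\lah+\beta>1$ alone, and we show that it fails when $\lah+\beta\leq1$. Note also that H\"older continuity of $\kappa$ and \eqref{e:cancH} imply \Az{} for arbitrary $\lah,\beta>0$.

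In the examples below $p$ is the heat kernel of $\LL$, $t\in(0,T]$, and $\theta_t$ is the flow of the effective drift, defined in Section~\ref{s:main}.

\begin{example}
Let $\nu(r)=r^{-d-1}$, $b=0$, and let $\kappa$ be H\"older continuous in $x$. Then \Ao{} holds, although $b_r$ may grow like $\log(1/r)$. We obtain
$$p(t,x,y)\asymp t\,(t+|y-\theta_t(x)|)^{-d-1},\qquad |\nabla_x\log p(t,x,y)|\leq c/t\,.$$
\end{example}

\begin{example}\label{ex:2}
Let $\nu(r)=r^{-d-\alpha}$ with any $\alpha\in(0,1)$, and let $b$ and $\kappa$ be $\beta$-H\"older in $x$ with $\beta>1-\alpha$. Only measurability is assumed in $z$. Then
$$p(t,x,y)\asymp t\,(t^{1/\alpha}+|y-\theta_t(x)|)^{-d-\alpha},\qquad|\nabla_x\log p(t,x,y)|\leq ct^{-1/\alpha}.$$
\end{example}

\begin{example}
Let $b=0$, let $\kappa J$ be even in $z$, and let $\kappa$ be Dini continuous in $x$. Then \Az{} holds and $\theta_t(x)=x$. Here, as in general, our upper and lower bounds have the same form for every $\nu$ satisfying \eqref{e:wlsc}. This includes the profiles $r^{-d-\alpha}e^{-r}$, $r^{-d-\alpha}\ind_{r<1}$ and $r^{-d-2}[\log(2+1/r)]^{-2}$.
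\end{example}

We now describe the closest work that followed \cite{S}. Minecki and Szczypkowski \cite{MS} construct a weak fundamental solution for \eqref{e:L} under hypotheses that imply \Az. For general $\beta$-H\"older coefficients and $\lah<1$, those hypotheses amount to $\lah(1+\beta)>1$. Under further restrictions they prove an upper bound, which in general carries an unbounded extra factor, and they leave two-sided estimates open. Chen and Zhang \cite{CZ3} obtain two-sided estimates for doubling profiles, in situations where no flow appears and $\kappa$ has modulus $\omega^2$ with $\omega$ a Dini function. For stable profiles their gradient estimate needs $\alpha>1/2$; see \cite{LSX} for smaller $\alpha$ under more restrictive assumptions on $\kappa$. Menozzi and Zhang \cite{MZ} prove the estimates of Example~\ref{ex:2} for SDEs driven by the isotropic stable process, for which $\kappa$ is even and smooth in $z\neq0$. Knopova, Kulik and Schilling \cite{KKS} treat lower order perturbations of stable kernels and estimate the remainder of an approximation in $L^1$ and $L^\infty$. These papers also cover features that we do not consider, namely time dependence \cite{CZ3}, \cite{MZ}, unbounded drifts \cite{MZ}, and variable order and singular kernels \cite{KKS}.

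The balance condition $\alpha+\beta>1$ goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}. For its role in Schauder theory see \cite{Si}, \cite{CMP}, \cite{LZ}, and for the Dini condition in the $L^p$-theory see \cite{Ryu}.

Our tool is Levi's parametrix method. Centring the estimates along a mollified flow is an idea that we take from \cite{KK}, \cite{Ku}, \cite{KKS}, \cite{MZ}. Splitting a L\'evy component off the jump kernel is used in \cite{CZ1}, \cite{GS2}, \cite{S}. Duality with an error term is discussed in \cite[Section~4.4]{EK}, and deducing weak uniqueness from a parametrix is in the spirit of \cite{BP}. The main new ingredient is that the coefficients are frozen at a \emph{random} point, which moves according to a dual process.

\section{Main results}\label{s:main}

We interpret \eqref{e:L} as in \cite{S}. The \emph{strong} operator $\LL f$ is defined if $\nabla f$ exists and the integral converges absolutely at every point. Replacing $J(z)$ by $J(z)\ind_{|z|>\eps}$ gives $\LL^{\eps}$. The \emph{weak} operator $\LL^{0^+}f$ is the pointwise limit of $\LL^\eps f$ as $\eps\to0^+$.

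The first theorem is \cite[Theorem~2.1]{S} in its optimal range.

\begin{theorem}\label{t:1}
Assume \Ao{} and let $T>0$. Exactly one function $p(t,x,y)$ on $(0,T]\times\Rd\times\Rd$ has the following properties.
\begin{itemize}
\item[(i)] $\partial_tp(t,x,y)=\LL^{0^+}_xp(t,x,y)$ for $t\in(0,T]$ and $x\neq y$.
\item[(ii)] $p$ is jointly continuous, and for $f\in C_c^\infty(\Rd)$ we have $\int p(t,x,y)f(y)dy\to f(x)$ uniformly in $x$ as $t\to0^+$.
\item[(iii)] For each $t_0\in(0,T)$ there are $c>0$ and $f_0\in L^1(\Rd)$ with $|p(t,x,y)|\leq f_0(x-y)$ and $|\LL_x^\eps p(t,x,y)|\leq c$ for all $t\in(t_0,T]$, $x,y\in\Rd$, $\eps\in(0,1]$.
\item[(iv)] For each $t\in(0,T]$ the gradient $\nabla_xp(t,x,y)$ is bounded in $(x,y)$.
\end{itemize}
This function is the transition density from Theorem~\ref{t:2}.
\end{theorem}

To state the estimates we put
$$
r_t:=h^{-1}(1/t)\,,\qquad \rr_t(x):=r_t^{-d}\land\frac{tK(|x|)}{|x|^d}\,.
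$$
We denote by $p_t^\nu$ the density of $\xi_t$, where $\xi$ is the isotropic pure-jump L\'evy process with L\'evy measure $\nu(|z|)dz$. Fix a smooth probability density $\varphi$ supported in the unit ball. Let $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $\bar b_r:=b_r*\varphi_r$, and define
$$
\partial_s\theta^r_s(x)=\bar b_r(\theta_s^r(x))\,,\quad\theta_0^r(x)=x\,,\quad s\in\R\,,\qquad\qquad\theta_t:=\theta_t^{r_t}.
$$

\begin{theorem}\label{t:2}
Assume \Az{} and let $T>0$. The estimates below hold for all $t\in(0,T]$ and $x,y\in\Rd$.
\begin{enumerate}
\item[(1)] (Well-posedness) The martingale problem for $(\LL,C_c^\infty(\Rd))$ is well posed. It defines a conservative Feller semigroup $(P_t)_{t\geq0}$.
\item[(2)] (Density) $P_t$ has a density $p(t,x,y)$, which is jointly continuous on $(0,\infty)\times\Rd\times\Rd$ and satisfies the Chapman--Kolmogorov equation.
\item[(3)] (Two-sided estimate)
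$$c^{-1}p_t^\nu\big(c\,(y-\theta_t(x))\big)\leq p(t,x,y)\leq c\,p_t^\nu\big(c^{-1}(y-\theta_t(x))\big)\,.$$
In particular,
$$c^{-1}\big(r_t^{-d}\land t\nu(c|y-\theta_t(x)|)\big)\leq p(t,x,y)\leq c\,\rr_t(y-\theta_t(x))\,.$$
\end{enumerate}
Under \Ao{} we also have the following.
\begin{enumerate}
\item[(4)] (Gradient) $|\nabla_xp(t,x,y)|\leq c\,r_t^{-1}\rr_t(y-\theta_t(x))$.
\item[(5)] (Fractional derivative) $|\LL_xp(t,x,y)-b_{r_t}(x)\cdot\nabla_xp(t,x,y)|\leq c\,t^{-1}\rr_t(y-\theta_t(x))$.
\item[(6)] (Strong operator) The functions $\nabla_xp$ and $\LL_xp$ are jointly continuous, and $\partial_tp=\LL_xp$ on $(0,\infty)\times\Rd\times\Rd$.
\end{enumerate}
The constants depend only on $d,\nu,\lah,c_J,\kappa_0,\kappa_1,T$ and on $\omega$, respectively $\beta,\kappa_2$.
\end{theorem}

The next result identifies the role of the cancellation condition \eqref{e:canc}.

\begin{theorem}\label{t:3}
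Under \Az{} the following statements are equivalent:
\begin{enumerate}
\item[(a)] \eqref{e:canc} holds for some $\kappa_3$ and all $x$;
\item[(b)] $p(t,x,y)\leq c\,\rr_t(y-x)$ for some $c$ and all $t\in(0,1]$, $x,y\in\Rd$.
\end{enumerate}
Under \Ao{} they are also equivalent to:
\begin{enumerate}
\item[(c)] $(P_t)_{t\geq0}$ is analytic on $C_0(\Rd)$.
\end{enumerate}
\end{theorem}

Finally, neither the balance condition nor the Dini condition can be relaxed.

\begin{theorem}\label{t:4}
Let $d=1$, $b=0$ and $J(z)=\nu(|z|)=|z|^{-1-\alpha}$, where $\alpha\in(0,1)$. In each case below there is a coefficient $\kappa$ that satisfies \eqref{e:comp} and has the stated properties.
\begin{enumerate}
\item[(a)] If $0<\beta\leq1-\alpha$: $\kappa$ is $\beta$-H\"older in $x$ and even in $z$, but no function satisfies {\rm(i)--(iv)}.
\item[(b)] If $0<\beta<1-\alpha$: $\kappa$ is $\beta$-H\"older in $x$, but the martingale problem is not well posed.
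\item[(c)] If $\omega$ is a modulus with $\int_0^1\omega(r)\,dr/r=\infty$: $\kappa$ has modulus $\omega$ in $x$ and is even in $z$, but no solution of the martingale problem started at $0$ has densities obeying Theorem~\ref{t:2}{\rm(3)}.
\end{enumerate}
\end{theorem}

Part (b) adapts the example of \cite{TTW} to the internal drift. We do not decide whether the martingale problem is always well posed when $\alpha+\beta=1$.

\medskip
Let us explain the method. The error of a parametrix contains an increment of $b_r$ multiplied by the gradient of the frozen kernel. The increment grows with the distance, so the gradient ought to decay faster than the kernel. This fails when $\kappa$ is rough in $z$, see \cite{DZ}. We therefore split off a small, isotropic and regular part of the jump intensity, whose heat kernel $g_t$ does have the extra decay. All remaining jumps and the drift are carried by a dual process $Y^y$ started at $y$. The zero order approximation is
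$$p_0(t,x,y)=\EE\,g_t(x-Y_t^y)\,.$$

Section~\ref{s:iso} treats $p^\nu_t$ and $g_t$. In Section~\ref{s:flow} we compare solutions of the martingale problem with $\xi$ at the scale $r_t$. Section~\ref{s:levi} contains the construction and the estimates of $p$. The proofs of the theorems are completed in Section~\ref{s:proofs}, and auxiliary facts are gathered in Section~\ref{s:app}.

\section{Notation}\label{s:not}

After absorbing $J/\nu$ into $\kappa$ we may assume that $J(z)=\nu(|z|)$, and we abbreviate this to $\nu(z)$. We fix $T>0$ and consider $t\in(0,T]$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the parameters listed in Theorem~\ref{t:2} and on auxiliary numbers such as $M$ or $\Lambda$. {\bf In Sections~\ref{s:iso}--\ref{s:levi} we assume \Az, and $r$ stands for $r_t$.}

We fix $\alpha\in(0,1)$ with $\alpha\leq\lah$, so that \eqref{e:wlsc} holds with exponent $\alpha$. Under \Ao{} we choose it so that $\eta:=\alpha+\beta-1>0$. Let
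$$
\delta_rf(x;z):=f(x+z)-f(x)-\ind_{|z|<r}\,z\cdot\nabla f(x)\,.
$$
The operator with coefficients frozen at $w$ is
\begin{equation}\label{e:frozen}
\LL^{[w]}f(x):=b_r(w)\cdot\nabla f(x)+\int_{\Rd}\delta_rf(x;z)\kappa(w,z)\nu(z)dz\,.
\end{equation}
It does not depend on $r$, and $\LL f(x)=\LL^{[x]}f(x)$. A \emph{solution for $\LL$} is a c\`adl\`ag solution of the martingale problem for $(\LL,C_c^\infty(\Rd))$. We also put $\nu^*(\rho):=\rho^{-d}K(\rho)$ and
$$
\Omega_t(x):=\omega(r_t+|x|)\rr_t(x)\,,\quad \ell(t):=\int_{\Rd}\Omega_t(x)dx\,,\quad\Psi_t:=\Omega_t+\ell(t)\rr_t\,,\quad\Gamma(t):=\int_0^t\ell(s)\frac{ds}s\,.
$$
Elementary properties of these functions are listed in Lemmas~\ref{l:h} and~\ref{l:U}. We often use them without comment.

\section{Analysis of the isotropic heat kernels}\label{s:iso}

The function $p_t^\nu$ is radial and non-increasing \cite{W}. By \cite{GS1}, see \cite[Proposition~4.1 and Lemma~4.2]{S}, for every multi-index $k$ and every $M\geq1$,
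\begin{equation}\label{e:GS}
|\partial^kp_t^\nu(x)|\lesssim r^{-|k|}\rr_t(x)\quad\text{for all }x\,,\qquad\quad p_t^\nu(x)\gtrsim r^{-d}\quad\text{for }|x|\leq Mr\,.
\end{equation}

\begin{lemma}\label{l:pnu}
\begin{enumerate}
\item[(a)] $p^\nu_{Nt}(x)\leq Np_t^\nu(x/N)$ for $N\in\mathbb N$.
\item[(b)] If $M\geq1$ and $|x'|\leq M(|x|+r)$, then $p_t^\nu(2Mx)\lesssim p_t^\nu(x')$ and $p_t^\nu(x)\lesssim p^\nu_t(x'/(2M))$.
\item[(c)] $p_t^\nu(x)\gtrsim r^{-d}\land t\nu(2x)$.
\end{enumerate}
\end{lemma}
\pf
For (a), note that in the $N$-fold convolution at least one variable has length at least $|x|/N$. Part (b) follows from monotonicity if $|x|\geq r$, and from \eqref{e:GS} otherwise.

In (c) we may assume that $|x|\geq3r$. Let $S$ be the compensated sum of the jumps of $\xi$ smaller than $r$ up to time $t$. Then $\EE|S|^2\leq r^2$, so $\PP(|S|\leq2r)\geq3/4$. The number of the remaining jumps has mean at most one. Keeping only the event that there is exactly one of them, we get
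$$p_t^\nu(x)\geq e^{-1}\EE\big[t\nu(x-S);\,|S|\leq2r\big]\gtrsim t\nu(2x)\,.$$
\qed

We now single out a regular part of the jump intensity. Let $\nu_1=\nu\ind_{[0,1)}$ and
$$
m(z):=\frac{\kappa_0}2\int_1^2\nu_1(u|z|)\,du=\frac{\kappa_0}{2|z|}\int_{|z|}^{2|z|}\nu_1(u)\,du\,.
$$
This function is radial, non-increasing and locally Lipschitz away from $0$. Moreover,
$$
\tfrac{\kappa_0}2\,\nu_1(2|z|)\leq m(z)\leq\tfrac{\kappa_0}2\,\nu(z)\,,\qquad|z||\nabla m(z)|\lesssim\nu(z)\quad\text{a.e.}
$$
Let $\LL^mf(x)=\int\delta_1f(x;z)m(z)dz$, and let $g_t$ be the heat kernel of $\LL^m$. The function $h$ built from $m$ is comparable to the original one on bounded intervals, and the function $K$ built from $m$ is at most $\kappa_0K$. Hence \eqref{e:GS} holds for $g_t$ as well.

\begin{lemma}\label{l:g}
For $|k|\in\{1,2\}$,
$$
|\partial^kg_t(x)|\lesssim\frac{r^{1-|k|}}{r+|x|}\,\rr_t(x)\,,\qquad\quad\int_{\Rd}|\delta_rg_t(x;z)|\,\nu(z)dz\lesssim t^{-1}\rr_t(x)\,.
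$$
\end{lemma}
\pf
Let $\chi$ be a smooth radial cut-off function that equals $1$ for $|z|\leq r$, vanishes for $|z|\geq2r$, and satisfies $|\nabla\chi|\lesssim1/r$. Put $m_j(z)=(1-\chi(z))z_jm(z)$. Comparing Fourier transforms, we see that
$$
x_jg_t(x)=t\int\chi(z)z_jm(z)\big(g_t(x-z)-g_t(x)\big)dz+t\,(m_j*g_t)(x)\,.
$$
Apply $\partial^k$ to both sides. By \eqref{e:GS}, the left hand side becomes $x_j\partial^kg_t(x)+O(r^{1-|k|}\rr_t(x))$. The first term on the right is $\lesssim tr^2K(2r)\,r^{-|k|-1}\rr_t(x)\lesssim r^{1-|k|}\rr_t(x)$. In the last term we place one derivative on $m_j$. Since $t|\nabla m_j(z)|\lesssim t\nu(z)\ind_{|z|\geq r}\lesssim\rr_t(z)$, that term is $\lesssim r^{1-|k|}\rr_t*\rr_t\lesssim r^{1-|k|}\rr_t$. Together with \eqref{e:GS} this proves the first inequality.

In the second inequality, the set $|z|<r$ contributes $\lesssim K(r)\rr_t(x)$ by Taylor's formula. Its complement contributes $\lesssim t^{-1}(\rr_t*\rr_t+\rr_t)(x)$.
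\qed

\section{Analysis of solutions along the flow}\label{s:flow}

\begin{lemma}\label{l:flow}
We have
\begin{equation}\label{e:br}
|b_r(x)-b_r(y)|\lesssim t^{-1}\omega(r)(r+|x-y|)\,,\qquad|\bar b_r-b_r|\lesssim r/t\,,\qquad|\nabla\bar b_r|\lesssim\omega(r)/t\,.
\end{equation}
For $0<s\leq t$ we have $|\nabla\theta_{\pm s}^r|\lesssim1$, $|\nabla^2\theta_{\pm s}^r|\lesssim1/r$ and $|\theta_s^{\pm1}-\theta^r_{\pm s}|\lesssim r$. Consequently $|y-\theta_t(x)|\asymp|x-\theta_t^{-1}(y)|$, and for $0<s<t$,
\begin{gather}
r+|\theta_{t-s}(x)-\theta_s^{-1}(y)|\asymp r+|y-\theta_t(x)|\,,\label{e:flow}\\
\int_{\Rd}\rr_{t-s}(z-\theta_{t-s}(x))\,\rr_s(y-\theta_s(z))\,dz\lesssim\rr_t(y-\theta_t(x))\,.\label{e:conv}
\end{gather}
\end{lemma}
\pf
For $r\leq1$ the first bound follows from \Az{} by cutting the segment $[x,y]$ into pieces of length at most $r$. For $1<r\leq r_T$ we use in addition that $|b_r-b_1|\lesssim1$. Mollification gives the other two bounds, and also $|\nabla^2\bar b_r|\lesssim1/(rt)$. Gronwall's inequality then bounds the derivatives of $\theta^r_{\pm s}$. Next,
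$$|\bar b_{r_s}-\bar b_r|\lesssim r_s/s+r/t+rh(r_s)\lesssim r/s\,,$$
so Gronwall's inequality gives $|\theta_s^{\pm1}-\theta^r_{\pm s}|\lesssim r$. The maps $\theta^r_s$ form a group and are uniformly bi-Lipschitz for $|s|\leq t$, which yields \eqref{e:flow}. Finally, \eqref{e:conv} follows from \eqref{e:flow} and Lemma~\ref{l:U}(b).
\qed

For $\Lambda\in\mathbb N$ let $\cS_t(\Lambda)$ be the class of semimartingales $(V_s)_{s\leq t}$ with $V_0=0$ whose characteristics, relative to the truncation $z\ind_{|z|<r}$, have the form $(a_s\,ds,\,0,\,k_s(z)\,dz\,ds)$ with
$$|a_s|\leq\Lambda r/t\,,\qquad k_s(z)\leq\Lambda\nu(z/\Lambda)\,.$$

\begin{lemma}\label{l:comp}
Let $N=\Lambda^{d+1}$. There is $M=M(d,\nu,T,\Lambda)\geq1$ such that for all $V\in\cS_t(\Lambda)$, $v\in\Rd$ and $R>0$:
\begin{enumerate}
\item[(a)] $\PP(|V_t|\leq Mr)\geq3/4$;
\item[(b)] $\PP(|V_t-v|\leq R)\leq2\,\PP(|\Lambda\xi_{Nt}-v|\leq R+Mr)$;
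\item[(c)] if also $k_s(z)\geq\Lambda^{-1}\nu(\Lambda z)$, then $\PP(|V_t-v|\leq R+Mr)\geq\frac12\,\PP(|\Lambda^{-1}\xi_{t/N}-v|\leq R)$.
\end{enumerate}
\end{lemma}
\pf
(a) Take a smooth $G_1\colon\Rd\to[0,1]$, supported in the unit ball, with $G_1(0)=1$. Let $G=G_1(\cdot/(Mr))$ and $A_sG=a_s\cdot\nabla G+\int\delta_rG(\cdot\,;z)k_s(z)dz$. Splitting the integral at $|z|=r$ and $|z|=\sqrt M\,r$, we get
$$t\|A_sG\|_\infty\leq c(d,\Lambda)\big(M^{-1/2}+th(\sqrt M\,r)\big)\,.$$
By Lemma~\ref{l:h}(b) we can fix $M$ so that the right hand side is at most $1/4$. It\^o's formula gives $\EE\,G(V_t)\geq3/4$.

(b) We add the missing jumps. By thinning an independent Poisson random measure we construct a process $V'$ which, conditionally on $(V,a,k)$, has independent increments, drift $-a_s$ and jump intensity $\Lambda\nu(z/\Lambda)-k_s(z)$. Then $V+V'$ has the deterministic characteristics $(0,0,\Lambda\nu(z/\Lambda)\,dz\,ds)$, so it has the law of $(\Lambda\xi_{Ns})_{s\leq t}$, see \cite[Section~II.4]{JS}. Part (a), applied conditionally, gives $\PP(|V'_t|\leq Mr\mid V,a,k)\geq3/4$. This proves (b).

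(c) We extract an isotropic part. Using independent randomness, mark a jump $z$ of $V$ at time $s$ with probability $\Lambda^{-1}\nu(\Lambda z)/k_s(z)$. The marked jumps have the deterministic compensator $\Lambda^{-1}\nu(\Lambda z)\,dz\,ds$. Hence their compensated sum $U$ is a L\'evy process in the enlarged filtration $(\mathcal F_s)$, distributed as $(\Lambda^{-1}\xi_{s/N})_{s\leq t}$. The process $V'=V-U$ belongs to $\cS_t(\Lambda)$ and never jumps together with $U$. Let $A_s'$ be its operator as in (a).

For $s<t$ the martingale $F_s=\PP(|U_t-v|\leq R\mid\mathcal F_s)$ is a smooth function of $(s,U_s)$. Therefore $[F,G(V')]=0$, and the product rule gives
$$
\EE\big[F_t\,G(V'_t)\big]=F_0+\EE\int_0^tF_s\,A'_sG(V'_s)\,ds\geq\tfrac34F_0\,.
$$
The left hand side is at most $\PP(|V_t-v|\leq R+Mr)$.
\qed

Lemma~\ref{l:comp}(b) and Lemma~\ref{l:pnu}(a),(b) show that for every $M'\geq1$ there is $c$ such that
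\begin{equation}\label{e:ball}
\PP(|V_t-v|\leq M'r)\leq c\,r^dp_t^\nu(v/c)\,,\qquad V\in\cS_t(\Lambda)\,,\ v\in\Rd.
\end{equation}

\begin{lemma}\label{l:X}
There is $\Lambda\lesssim1$ with the following property. If $X$ is any solution for $\LL$ started at $x$ and $0\leq s\leq t$, then $X_s-\theta_s^r(x)=V_t$ for some $V\in\cS_t(\Lambda)$. If $s=t$, then $V$ also satisfies the assumption of Lemma~\ref{l:comp}{\rm(c)}.
\end{lemma}
\pf
Let $\Theta_\sigma=\theta^r_{s-\sigma}$ and $V_\sigma=\Theta_{\sigma\land s}(X_{\sigma\land s})-\theta_s^r(x)$. For $\sigma\leq s$, a jump $z$ of $X$ from $w$ produces the jump $\zeta=\Theta_\sigma(w+z)-\Theta_\sigma(w)$ of $V$. The map $z\mapsto\zeta$ is a uniformly bi-Lipschitz diffeomorphism fixing $0$, and $\nu$ is monotone. Thus $\Lambda^{-1}\nu(\Lambda\zeta)\leq k_\sigma(\zeta)\leq\Lambda\nu(\zeta/\Lambda)$ for large $\Lambda$.

Since $\partial_\sigma\Theta_\sigma=-(\nabla\Theta_\sigma)\bar b_r$, It\^o's formula gives, with $w=X_{\sigma-}$,
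$$
a_\sigma=\nabla\Theta_\sigma(w)(b_r-\bar b_r)(w)+\int\big(\zeta\ind_{|\zeta|<r}-\nabla\Theta_\sigma(w)z\ind_{|z|<r}\big)\kappa(w,z)\nu(z)dz\,.
$$
By Lemma~\ref{l:flow}, the bracket under the integral is $\lesssim(|z|^2/r)\land r$. Hence $|a_\sigma|\lesssim r/t$.
\qed

\begin{corollary}\label{c:w}
For $X$ and $s$ as in Lemma~\ref{l:X} and all $y\in\Rd$,
$$\EE\,\rr_t(X_s-y)\lesssim\rr_t(y-\theta_s^r(x))\,,\qquad\EE\,\Omega_t(X_s-y)\lesssim\Psi_t(y-\theta^r_s(x))\,.$$
\end{corollary}
\pf
Let $W$ be $\rr_t$ or $\Omega_t$, and let $v=y-\theta_s^r(x)$. By Lemma~\ref{l:U}(a), $W$ is comparable to a mixture of indicators of centred balls with radii $R\geq r$, and $W(\cdot/(M+1))\lesssim W$. Integrating Lemma~\ref{l:comp}(b) in $R$ and using \eqref{e:GS}, we obtain
$$\EE\,W(V_t-v)\lesssim\EE\,W(\Lambda\xi_{Nt}-v)\lesssim(W*\rr_t)(v)\,.$$
Now apply Lemma~\ref{l:U}(b).
\qed

\section{Levi's construction with a random freezing point}\label{s:levi}

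\subsection{Construction of $p(t,x,y)$}

Let $\widetilde\LL=\LL-\LL^m$. Define the \emph{dual operator} $\widehat\LL$ by \eqref{e:L} with the drift $-b(x)$ and the jump intensity $\kappa(x,-z)\nu(z)-m(z)$. Both operators satisfy \eqref{e:comp} with $\kappa_0/2$, and both satisfy \Az. Their effective drifts are $b_r$ and $-b_r$. Hence Section~\ref{s:flow} applies to them, with the flows $\theta^r_s$ and $\theta^r_{-s}$, respectively. For $g\in C_b^2(\Rd)$ the substitution $z\mapsto-z$ gives
\begin{equation}\label{e:dual}
\widehat\LL\,[g(x-\cdot)](w)=\big(\LL^{[w]}-\LL^m\big)g\,(x-w)\,.
\end{equation}

Take a solution for $\widehat\LL$ whose initial law has a positive density, see (M1) in Section~\ref{s:app}. Conditioning on the starting point gives solutions $Y^y$ started at $y$, defined for almost every $y$ and measurable in $y$. Put
$$
e_t(x,w):=\big(\LL^{[x]}-\LL^{[w]}\big)g_t\,(x-w)\,,
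$$
$$
p_0(t,x,y):=\EE\,g_t(x-Y_t^y)\,,\qquad q_0(t,x,y):=\EE\,e_t(x,Y^y_t)\,.
$$

\begin{lemma}\label{l:q0}
We have
$$p_0(t,x,y)\lesssim\rr_t(y-\theta_t(x))\,,\qquad|q_0(t,x,y)|\lesssim t^{-1}\Psi_t(x-\theta_t^{-1}(y))\,.$$
The integrals of $|q_0(t,x,y)|$ in $x$ and in $y$ are $\lesssim\ell(t)/t$. For $f\in C_c^\infty(\Rd)$ we have $\int p_0(t,x,y)f(y)dy\to f(x)$ uniformly in $x$ as $t\to0^+$.
\end{lemma}
\pf
By \eqref{e:frozen}, \eqref{e:br} and Lemma~\ref{l:g},
\begin{equation}\label{e:e}
|e_t(x,w)|\lesssim t^{-1}\big(\omega(r)+\omega(|x-w|)\big)\rr_t(x-w)\lesssim t^{-1}\Omega_t(x-w)\,.
\end{equation}
Here the extra decay of $\nabla g_t$ absorbs the factor $r+|x-w|$ in \eqref{e:br}. The pointwise bounds now follow from Corollary~\ref{c:w} applied to $\widehat\LL$. The integral bounds follow because $\theta_t$ is bi-Lipschitz.

Let $\widetilde X$ be a solution for $\widetilde\LL$ started at $x$ and independent of $Y^y$. By Dynkin's formula and \eqref{e:dual},
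$$\frac{d}{ds}\,\EE\,g_t(\widetilde X_{t-s}-Y^y_s)=-\EE\,e_t(\widetilde X_{t-s},Y_s^y)\,.$$
Hence \eqref{e:e} and Corollary~\ref{c:w} give
$$
\big|p_0(t,x,y)-\EE\,g_t(\widetilde X_t-y)\big|\lesssim t^{-1}\int_0^t\EE\,\Psi_t\big(\widetilde X_{t-s}-\theta^r_{-s}(y)\big)ds\,.
$$
Integrating in $y$ we get $|\int p_0(t,x,y)dy-1|\lesssim\ell(t)\to0$. By Lemma~\ref{l:h}(c), $|\theta_t(x)-x|\leq t\|b_r\|_\infty\lesssim t\|b\|_\infty+r^\alpha\to0$. Since $\int_{|y|>R}\rr_t(y)dy\to0$ for every $R>0$, the last assertion follows.
\qed

\begin{proposition}\label{p:constr}
Statements {\rm(1)} and {\rm(2)} of Theorem~\ref{t:2} hold, and
\begin{equation}\label{e:up}
p(t,x,y)\lesssim\rr_t(y-\theta_t(x))\,.
\end{equation}
For every $M\geq1$ there is $t_M>0$ such that
\begin{equation}\label{e:near}
p(t,x,y)\gtrsim r^{-d}\,,\qquad t\leq t_M\,,\quad|x-\theta_t^{-1}(y)|\leq Mr\,.
\end{equation}
\end{proposition}
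\pf
(i) \emph{The series.} For a kernel $u$ on $(0,t_0]\times\Rd\times\Rd$ let
$$
\QQ u(t,x,y)=\int_0^t\!\int_{\Rd} u(t-s,x,z)\,q_0(s,z,y)\,dz\,ds\,,
$$
$$
A(u)=\sup_{t,x,y}\frac{|u(t,x,y)|}{\rr_t(y-\theta_t(x))}\,,\qquad B(u)=\sup_{t,x}\int_{\Rd}|u(t,x,y)|\,dy\,.
$$
We claim that
\begin{equation}\label{e:AB}
B(\QQ u)\leq c\,\Gamma(t_0)B(u)\,,\qquad A(\QQ u)\leq c\,\Gamma(t_0)A(u)+c\,B(u)\,.
\end{equation}
The first inequality is immediate from Lemma~\ref{l:q0}. For the second, let $D=r+|y-\theta_t(x)|$. By \eqref{e:flow}, for every $z$ at least one of the numbers
$$r_s+|z-\theta_s^{-1}(y)|\,,\qquad r_{t-s}+|z-\theta_{t-s}(x)|$$
is $\gtrsim D$. In the first case $|q_0(s,z,y)|\lesssim\nu^*(D)$, so these $z$ contribute $\lesssim t\nu^*(D)B(u)$. In the second case $|u(t-s,x,z)|\lesssim t\nu^*(D)A(u)$, so these $z$ contribute $\lesssim t\nu^*(D)\Gamma(t)A(u)$. Since $t\nu^*(D)\asymp\rr_t(y-\theta_t(x))$, this proves \eqref{e:AB}.

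Fix $t_0$ with $c\,\Gamma(t_0)\leq1/2$. Then $A(\QQ^np_0)\lesssim(n+1)2^{-n}$. Thus $p:=\sum_{n\geq0}\QQ^np_0$ satisfies \eqref{e:up} and $p=p_0+\QQ p$ for $t\leq t_0$.

(ii) \emph{Uniqueness.} Let $X$ be any solution for $\LL$, taken independent of $Y^y$, and let $\mu_t$ be the law of $X_t$. Since $\partial_sg_s=\LL^mg_s$, Dynkin's formula and \eqref{e:dual} give
$$\frac d{ds}\,\EE\,g_s(X_{t-s}-Y_s^y)=-\EE\,e_s(X_{t-s},Y^y_s)\,.$$
Integration over $s\in(\eps,t)$ yields
$$\EE\,p_0(\eps,X_{t-\eps},y)=\EE\,p_0(t,X_0,y)+\int_\eps^t\EE\,q_0(s,X_{t-s},y)\,ds\,.$$
We integrate this against $f(y)dy$ with $f\in C_c^\infty(\Rd)$, and let $\eps\to0^+$. By Lemma~\ref{l:q0},
$$
\mu_t(dy)=\Big(\int p_0(t,x,y)\mu_0(dx)+\int_0^t\!\int q_0(s,z,y)\mu_{t-s}(dz)\,ds\Big)dy\,.
$$
The measures $\int p(t,x,y)\mu_0(dx)\,dy$ solve the same equation. As in \eqref{e:AB}, the equation is a contraction for the supremum over $t\leq t_0$ of the total variation norm, so the two families coincide. The process $X_{t_0+\cdot}$ is again a solution. Therefore $\mu_0$ determines $\mu_t$ for every $t$, and by (M3) the martingale problem is well posed.

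(iii) \emph{Continuity.} Step (ii) applies to $\widehat\LL$ as well. From now on $Y^y$ is the unique solution for $\widehat\LL$ started at $y$, and step (i) holds for every $y$. By (M2), the laws of $X_t$ and $Y_t$ depend weakly continuously on the time and the starting point. Hence $p_0$ and $q_0$ are jointly continuous. For $X$ started at $x$,
\begin{equation}\label{e:duh}
p(t,x,y)=p_0(t,x,y)+\int_0^t\EE\,q_0(s,X_{t-s},y)\,ds\,.
\end{equation}
The integral over $(\eps,t)$ is jointly continuous. For $\eps\leq t/2$ the integral over $(0,\eps)$ is $\lesssim r^{-d}\Gamma(\eps)$, by \eqref{e:up} and Lemma~\ref{l:q0}. So $p$ is continuous, and therefore non-negative.

The Chapman--Kolmogorov equation holds almost everywhere by the Markov property, and everywhere by continuity. We use it to extend $p$ to all $t>0$, and \eqref{e:conv} extends \eqref{e:up} to $t\leq T$. By \eqref{e:up}, $P_t$ preserves $C_0(\Rd)$. The semigroup is strongly continuous because $\|P_tf-f\|_\infty\leq t\|\LL f\|_\infty$ for $f\in C_c^\infty(\Rd)$.

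(iv) \emph{Proof of \eqref{e:near}.} By Lemmas~\ref{l:X} and~\ref{l:comp}(a), we have $|Y_t^y-\theta_t^{-1}(y)|\lesssim r$ with probability at least $3/4$. So \eqref{e:GS} for $g_t$ gives $p_0(t,x,y)\gtrsim r^{-d}$ in the stated range. The integral in \eqref{e:duh} is $\lesssim r^{-d}\Gamma(t)$. Indeed, for $s\leq t/2$ this was shown above, and for $s>t/2$ we use $\Psi_s\lesssim\ell(s)r_s^{-d}$. It remains to recall that $\Gamma(0^+)=0$.
\qed

\subsection{Two-sided estimates of $p(t,x,y)$}

\begin{proposition}\label{p:low}
There is $c$ such that $p(t,x,y)\geq c^{-1}p_t^\nu(c(y-\theta_t(x)))$.
\end{proposition}
\pf
Let $\Lambda,N,M$ be as in Lemmas~\ref{l:X} and~\ref{l:comp}, and let $X$ start at $x$. Put $v=y-\theta_{2t}(x)$ and $v'=\theta_t^{-1}(y)-\theta_t(x)$. By \eqref{e:flow}, $|v'|\lesssim|v|+r$. For $t\leq t_{M+1}$, \eqref{e:near} and Lemma~\ref{l:comp}(c) give
\begin{align*}
p(2t,x,y)=\EE\,p(t,X_t,y)&\gtrsim r^{-d}\,\PP\big(|X_t-\theta_t(x)-v'|\leq(M+1)r\big)\\
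&\gtrsim r^{-d}\,\PP\big(|\Lambda^{-1}\xi_{t/N}-v'|\leq r\big)\gtrsim\inf_{|a|\leq|v'|+r}p^\nu_{t/N}(\Lambda a)\gtrsim p_{2t}^\nu(cv)\,.
\end{align*}
The last step uses Lemma~\ref{l:pnu}(a),(b). This settles small times.

If the bound holds at time $t$, then after enlarging $c$,
$$
p(2t,x,y)\gtrsim\int p_t^\nu\big(c(z-\theta_t(x))\big)\,p_t^\nu\big(c(\theta_t^{-1}(y)-z)\big)\,dz=c^{-d}p^\nu_{2t}(cv')\gtrsim p_{2t}^\nu(c'v)\,.
$$
Finitely many such doublings reach $T$.
\qed

\begin{proposition}\label{p:up}
There is $c$ such that $p(t,x,y)\leq c\,p_t^\nu((y-\theta_t(x))/c)$.
\end{proposition}
\pf
Let $v=y-\theta_t(x)$ and $\gamma(s)=\theta^r_{s-t}(y)$. Take a continuous probability density $f$ supported in the ball $B(y,r)$, and put $u(s,w)=P_{t-s}f(w)$ for $s<t$. By \eqref{e:up} and Lemma~\ref{l:flow}, there is a constant $A\geq1$ such that
\begin{equation}\label{e:tube}
\int u(s,w)\,dw\lesssim1\,,\qquad\quad u(s,w)\lesssim r^{-d}\quad\text{if }|w-\gamma(s)|\geq2Ar\,.
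\end{equation}
If $|x-\gamma(0)|\leq4Ar$, then $|v|\lesssim r$, and the claim follows from \eqref{e:up} and \eqref{e:GS}.

Otherwise let $X$ start at $x$, and put $D_s=|X_s-\gamma(s)|$ and $\tau=\inf\{s\colon D_s\leq4Ar\}$. Almost surely $X$ does not jump at time $t$, so $f(X_t)\neq0$ forces $\tau<t$. Thus $P_tf(x)=\EE[u(\tau,X_\tau);\,\tau<t]$.

On $\{D_\tau\geq2Ar\}$ we use the second bound in \eqref{e:tube}. On the complement, $X$ makes at time $\tau$ a jump of length at least $D_{\tau-}/2$. There we use the compensation formula and the first bound in \eqref{e:tube}. Letting $f(w)dw$ tend to the point mass at $y$, we arrive at
\begin{equation}\label{e:two}
p(t,x,y)\lesssim r^{-d}\,\PP(\tau<t)+\int_0^t\EE\big[\nu(D_s/2);\,D_s\geq4r\big]ds\,.
\end{equation}
By the strong Markov property and Lemmas~\ref{l:X} and~\ref{l:comp}(a), $\PP(\tau<t)\leq2\,\PP(|X_t-y|\leq M'r)$ for some $M'\lesssim1$. By \eqref{e:ball}, the first term in \eqref{e:two} is therefore $\lesssim p_t^\nu(v/c)$.

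For the second term take $\xi$ independent of $X$. On $\{D_s\geq4r\}$ we have $t\nu(D_s/2)\lesssim r^{-d}$ and $(D_s+r)/8\leq D_s/4$. Hence Lemma~\ref{l:pnu}(c) gives
$$t\nu(D_s/2)\lesssim r^{-d}\,\PP\big(|X_s+8\xi_t-\gamma(s)|\leq r\,\big|\,X\big)\,.$$
If $V$ is the process from Lemma~\ref{l:X}, then $V+8\xi\in\cS_t(\Lambda+8)$. Moreover $|\gamma(s)-\theta_s^r(x)|\asymp|v|$. So \eqref{e:ball} bounds the integrand in \eqref{e:two} by $c\,t^{-1}p_t^\nu(v/c)$.
\qed

\subsection{Regularity of $p(t,x,y)$}

In this subsection we assume \Ao. Let
$$\vartheta(\rho):=\rho^2+\int_0^{1/h(1)}\big(\rho\land\rho^2/r_s\big)\,r_s^{\beta-1}ds\,.$$
Since $1-\beta<\alpha$, the function $r_s^{\beta-1}$ is integrable at $0$. Dominated convergence and Lemma~\ref{l:h}(b),(c) give
\begin{equation}\label{e:vt}
\lim_{\rho\to0^+}\vartheta(\rho)/\rho=0\,,\qquad\int_{|z|<1}\vartheta(|z|)\nu(z)dz\lesssim1+\int_0^{1/h(1)}r_s^\eta\,\frac{ds}s<\infty\,.
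\end{equation}

We call $\LL$ \emph{regular} if $b$ and $\kappa$ have bounded $x$-derivatives of all orders and $\kappa$ is constant for small $|z|$. A regular $\LL$ is a sum of two operators. One is the generator of an SDE with additive L\'evy noise and $C_b^\infty$ drift. The other is bounded on every $C_b^j(\Rd)$. The perturbation series then shows that for $f\in C_c^\infty(\Rd)$ the function $u(\tau,x)=P_\tau f(x)$ has bounded $x$-derivatives of all orders on $[0,T]\times\Rd$, and that $\partial_\tau u=\LL u$.

\begin{lemma}\label{l:apr}
There is $t_*>0$, depending only on the parameters, with the following property. Let $\LL$ be regular, let $t\leq t_*$, and let $f$ be a smooth probability density supported in $B(y,r)$. Then $F=P_tf$ satisfies
\begin{gather}
r|\nabla F(x)|+t\int_{\Rd}|\delta_rF(x;z)|\,\nu(z)dz\lesssim\rr_t(y-\theta_t(x))\,,\label{e:ap1}\\
|\delta_1F(x;z)|\leq C_t\,\vartheta(|z|)\,,\qquad|z|<1\,.\label{e:ap2}
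\end{gather}
Here $C_t$ depends only on $t$ and the parameters, and it is bounded for $t$ away from $0$.
\end{lemma}
\pf
We may assume that $r\leq1$. Let $u(\tau)=P_\tau f$. For $\eps>0$ and $\tau\in[t/2,t]$ put
$$
W_\tau(x)=\eps+\rr_t(x-\theta^r_{-\tau}(y))\,,\qquad H(\tau)=\sup_x\frac{r|\nabla u(\tau,x)|+t\int_{|z|<r}|\delta_ru(\tau,x;z)|\nu(z)dz}{W_\tau(x)}\,.
$$
The function $H$ is bounded because $\eps>0$. No constant below depends on $\eps$.

Let $\widetilde X$ be the solution for $\widetilde\LL$ started at $x$. By \eqref{e:up}, Lemma~\ref{l:flow} and Corollary~\ref{c:w}, for $|z|\leq r$ and $0<s\leq t$,
\begin{equation}\label{e:W}
u(\tau)\lesssim W_\tau\,,\qquad(\rr_s*W_\tau)(\cdot+z)\lesssim W_\tau\,,\qquad\EE\,W_{\tau-s}(\widetilde X_s)\lesssim W_\tau(x)\,,
\end{equation}
where the last bound requires $\tau-s\geq t/2$. In particular $t\int_{|z|\geq r}|\delta_ru(\tau,\cdot\,;z)|\nu(z)dz\lesssim W_\tau$. Together with \eqref{e:frozen} and \eqref{e:bH} this gives
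\begin{equation}\label{e:diff}
\big|\big(\LL^{[w]}-\LL^{[x']}\big)u(\tau,x')\big|\lesssim|w-x'|^\beta\,t^{-1}r^{\alpha-1}(1+H(\tau))\,W_\tau(x')\,.
\end{equation}

Let $\mathcal D$ be either $\nabla$ or the operator $g\mapsto\delta_rg(\cdot\,;z)$ with a fixed $|z|<r$. We differentiate $\EE\,(\mathcal Dg_s*u(\tau-s))(\widetilde X_s)$ in $s$. The terms with $\LL^m$ cancel, and we obtain for $0<\sigma\leq\tau-t/2$,
\begin{equation}\label{e:rep}
\begin{aligned}
\mathcal Du(\tau,x)&=\EE\,\big(\mathcal Dg_\sigma*u(\tau-\sigma)\big)(\widetilde X_\sigma)\\
&\quad-\int_0^\sigma\EE\int\mathcal Dg_s(\widetilde X_s-x')\,\big(\LL^{[\widetilde X_s]}-\LL^{[x']}\big)u(\tau-s,x')\,dx'ds\,.
\end{aligned}
\end{equation}
Lemma~\ref{l:g} gives $|v|^\beta|\nabla g_s(v)|\lesssim r_s^{\beta-1}\rr_s(v)$. For $|z|<r$ it also gives
\begin{equation}\label{e:dg}
|v|^\beta|\delta_rg_s(v;z)|\lesssim\big(|z|\land|z|^2/r_s\big)\,r_s^{\beta-1}\big(\rr_s(v)+\rr_s(v+z)\big)\,.
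\end{equation}
Indeed, for $|z|\leq r_s$ this is Taylor's formula. For $|z|>r_s$ the term $z\cdot\nabla g_s(v)$ has just been estimated. To the difference $g_s(v+z)-g_s(v)$ we apply the mean value theorem if $|v|>2|z|$. If $|v|\leq2|z|$, we use $|v|^\beta\lesssim|z|r_s^{\beta-1}$.

We insert these bounds and \eqref{e:diff} into \eqref{e:rep}. The first term of \eqref{e:rep} is estimated by \eqref{e:GS} and Taylor's formula. With \eqref{e:W} we get
\begin{align}
\frac{|\nabla u(\tau,x)|}{W_\tau(x)}&\lesssim\frac1{r_\sigma}+\frac{r^{\alpha-1}}t\int_0^\sigma r_s^{\beta-1}\big(1+H(\tau-s)\big)ds\,,\nonumber\\
\frac{|\delta_ru(\tau,x;z)|}{W_\tau(x)}&\lesssim\frac{|z|^2}{r_\sigma^2}+\frac{r^{\alpha-1}}t\int_0^\sigma\Big(|z|\land\frac{|z|^2}{r_s}\Big)r_s^{\beta-1}\big(1+H(\tau-s)\big)ds\,.\label{e:du}
\end{align}
In the first line we use $r^\alpha/t\lesssim r_s^\alpha/s$, which is \eqref{e:wlsc}. The second line we integrate in $z$ by Lemma~\ref{l:h}(c). The result is
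$$
H(\tau)\lesssim(t/\sigma)^{2/\alpha}+\int_0^\sigma r_s^\eta\big(1+H(\tau-s)\big)\frac{ds}s\,.
$$
Take $\sigma=(\tau-t/2)/2$ and let $H^*=\sup_\tau(\tau/t-1/2)^{2/\alpha}H(\tau)$. Since $\int_0^tr_s^\eta\,ds/s\lesssim r^\eta$, we get $H^*\leq c+c\,r^\eta H^*$. Hence $H^*\lesssim1$ if $t_*$ is small enough, and $H\lesssim1$ on $[3t/4,t]$.

Letting $\eps\to0^+$ proves \eqref{e:ap1}. For $|z|<r$, the bound \eqref{e:ap2} follows from \eqref{e:du} with $\tau=t$ and $\sigma=t/4$. For $r\leq|z|<1$ it follows from the bounds on $F$ and $\nabla F$.
\qed

\begin{proposition}\label{p:reg}
Statements {\rm(4)--(6)} of Theorem~\ref{t:2} hold. Moreover, $F=p(t,\cdot,y)$ satisfies \eqref{e:ap1} and \eqref{e:ap2} for all $t\leq T$.
\end{proposition}
\pf
We begin with a remark on limits. Suppose that equi-Lipschitz functions $F_n$ satisfy \eqref{e:ap2} and converge pointwise to $F$. By \eqref{e:vt}, the difference quotients of $F_n$ approximate $\nabla F_n$ uniformly in $n$ and $x$. Hence $F\in C^1$ and $\nabla F_n\to\nabla F$ locally uniformly. Thus \eqref{e:ap2} passes to the limit, and so does \eqref{e:ap1} by Fatou's lemma.

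Define regular operators $\LL_n$ as follows. The drift is $b*\varphi_{1/n}$. The coefficient is $\kappa(\cdot,z)*\varphi_{1/n}$ for $|z|\geq1/n$, and $\kappa_0$ for $|z|<1/n$. These operators satisfy \Ao{} with the same constants, and their flows converge to $\theta_t$. By (M2) and uniqueness, $P^n_tf\to P_tf$ pointwise. So Lemma~\ref{l:apr} holds for $\LL$ itself. Letting $f(w)dw$ tend to the point mass at $y$, we obtain \eqref{e:ap1} and \eqref{e:ap2} for $F=p(t,\cdot,y)$ and $t\leq t_*$. For larger $t$ we write $p(t,x,y)=\int p(t_*/2,x,w)p(t-t_*/2,w,y)dw$ and use \eqref{e:conv}. This proves (4) and (5).

By \eqref{e:ap2}, $\nabla_xp$ is a locally uniform limit of jointly continuous difference quotients, so it is jointly continuous. Then $\LL_xp$ is jointly continuous by \eqref{e:ap2}, \eqref{e:vt} and dominated convergence. For the same reason $\LL(F*\varphi_{1/n})\to\LL F$ boundedly and pointwise. Hence Dynkin's formula applies to $F$:
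$$p(t+s,x,y)-p(t,x,y)=\int_0^sP_\sigma\LL F(x)\,d\sigma\,.$$
So the right derivative of $p$ in $t$ equals the continuous function $\LL_xp$. This proves (6).
\qed

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proofs of Theorems~\ref{t:1}--\ref{t:3}}\mbox{}

\medskip\noindent
{\bf Proof of Theorem~\ref{t:2}.}
Combine Propositions~\ref{p:constr}, \ref{p:low}, \ref{p:up} and~\ref{p:reg}. The explicit bounds in (3) follow from Lemma~\ref{l:pnu}(c) and \eqref{e:up}.
\qed

\noindent
{\bf Proof of Theorem~\ref{t:1}.}
The transition density satisfies (i), (ii) and (iv) by Theorem~\ref{t:2}. For $t\in[t_0,T]$ the displacement $|\theta_t(x)-x|$ is bounded, so \eqref{e:up} gives $p(t,x,y)\leq C\,\rr_{t_0}(x-y)$. The bound on $\LL_x^\eps p$ follows from \eqref{e:ap1}, \eqref{e:ap2} and \eqref{e:vt}. This proves (iii).

Uniqueness rests on the maximum principle, as in \cite{GS2}, \cite{S}. Let $w\in C([0,T]\times\Rd)$ vanish at $t=0$ and tend to zero as $|x|\to\infty$, uniformly in $t$. Then for $a\geq0$,
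\begin{equation}\label{e:max}
\partial_tw-\LL^{0^+}w\leq a\ \text{ on }(0,T]\times\Rd\qquad\Longrightarrow\qquad w\leq at\,.
\end{equation}
Indeed, otherwise $w-a't$ has a positive maximum for some $a'>a$. At that point $\partial_tw\geq a'$, $\nabla w=0$ and $\LL^\eps w\leq0$, which is a contradiction.

Suppose that $\tilde p$ satisfies (i)--(iv). For $f\in C_c^\infty(\Rd)$ let $u(t,x)=\int\tilde p(t,x,y)f(y)dy$ and $u(0,\cdot)=f$. By (ii) and (iii), $u$ is continuous and vanishes at infinity uniformly in $t$. By (i), (iii), (iv) and dominated convergence, $\partial_tu=\LL^{0^+}u$. Applying \eqref{e:max} to $\pm(u-P_tf)$ gives $u=P_tf$. Hence $\tilde p=p$.
\qed

\noindent
{\bf Proof of Theorem~\ref{t:3}.}
Let $r=r_t$. By \eqref{e:br}, condition (a) is equivalent to $\|\bar b_r\|_\infty\leq Cr/t$ for small $t$. Also, $t\|\nabla\bar b_r\|_\infty\to0$ as $t\to0^+$. So for small $t$,
\begin{equation}\label{e:disp}
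|\theta_s^r(x)-x|\geq\tfrac12\,s\,|\bar b_r(x)|\,,\qquad0\leq s\leq t\,,\ x\in\Rd.
\end{equation}

If (a) holds, then $|\theta_t(x)-x|\leq Cr$, and \eqref{e:up} gives (b). If (b) holds, then
$$r^{-d}\lesssim p(t,x,\theta_t(x))\leq c\,\rr_t(\theta_t(x)-x)\,.$$
Since $\rr_t(v)\leq|v|^{-d}$ for $|v|\geq r$, we get $|\theta_t(x)-x|\leq Cr$. Now \eqref{e:disp} gives (a).

Assume \Ao. If (a) holds, Theorem~\ref{t:2}(4)--(6) gives $\int|\partial_tp(t,x,y)|dy\leq C/t$ for $t\leq1$. This implies (c), by \cite[Chapter~2, Theorem~5.2]{Pa} applied to $e^{-t}P_t$.

Conversely, (c) provides $\lambda\in(0,1)$ such that $\|P_t-P_{(1-\lambda)t}\|<1$ for $t\leq1$. By Lemmas~\ref{l:X} and~\ref{l:comp}(a), the laws of $X_t$ and $X_{(1-\lambda)t}$ give mass at least $3/4$ to the closed balls of radius $Mr$ centred at $\theta^r_t(x)$ and $x'=\theta^r_{(1-\lambda)t}(x)$, respectively. These balls must intersect, so $|\theta^r_{\lambda t}(x')-x'|\leq2Mr$. The point $x'$ is arbitrary, and \eqref{e:disp} gives (a).
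\qed

\subsection{Proof of Theorem~\ref{t:4}}
Let $\LL^\nu$ denote the generator of $\xi$, which is now a symmetric $\alpha$-stable process.

\medskip
(a) Let $a(x)=(x\vee0)^\beta\land1$ and $\kappa(x,z)=1+a(x)\ind_{|z|\geq1}$. Then \Az{} holds and $\LL=\LL^\nu+a\mathcal B$, where $\mathcal Bf(x)=\int_{|z|\geq1}(f(x+z)-f(x))\nu(z)dz$ is a bounded operator. Take a non-zero $f\geq0$ in $C_c^\infty((2,3))$. The function $v(s,w)=\mathcal BP_sf(w)$ is bounded and continuous, and $v(0,0)>0$. Hence $v\geq c>0$ on $[0,\eps]^2$ for some $\eps\in(0,1)$.

Fix $t\leq\eps\land T$. By Duhamel's formula, as $x\to0^+$,
$$
P_tf(x)-P_tf(-x)=O(x)+\int_0^t\!\int_0^\infty\big(p^\nu_s(w-x)-p_s^\nu(w+x)\big)a(w)v(t-s,w)\,dw\,ds\,.
$$
The bracket is non-negative, and its integral over $w>\eps$ is $\int_{\eps-x}^{\eps+x}p_s^\nu(w)dw=O(x)$. By scaling, for $w\in(0,1)$,
$$\int_0^t|(p_s^\nu)'(w)|\,ds=w^{\alpha-2}\int_0^{t/w^\alpha}|(p_s^\nu)'(1)|\,ds\geq c_t\,w^{\alpha-2}.$$
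Fatou's lemma now yields
$$
\liminf_{x\to0^+}\frac{P_tf(x)-P_tf(-x)}x\geq-C+c'\int_0^\eps w^{\alpha+\beta-2}dw=\infty\,.
$$
So $P_tf$ is not Lipschitz.

Suppose that $\tilde p$ satisfies (i)--(iv), and define $u$ as in the proof of Theorem~\ref{t:1}. By (iv), $u(t,\cdot)$ is Lipschitz. Let $P^n_t$ be the semigroup of the regular operator $\LL^\nu+(a*\varphi_{1/n})\mathcal B$. By \eqref{e:max},
$$\|u(t,\cdot)-P_t^nf\|_\infty\leq Ct\,\|a-a*\varphi_{1/n}\|_\infty\to0\,.$$
Thus $u(t,\cdot)=P_tf$, a contradiction.

\medskip
(b) Let $a(x)=\operatorname{sgn}(x)(|x|^\beta\land1)$ and $\kappa(x,z)=1-\frac12a(x)\operatorname{sgn}(z)\ind_{1/2<|z|<1}$. There is $c_0>0$ such that every solution started at $x$ satisfies
$$X_t=x+c_0\int_0^ta(X_s)\,ds+\sum_{s\leq t}\Delta X_s\,.$$
For $S_t=\sum_{s\leq t}|\Delta X_s|$ and $\lambda>0$ we have
$$\PP(S_t>\lambda)\leq\lambda^{-1}\EE\sum_{s\leq t}(|\Delta X_s|\land\lambda)\leq Ct\lambda^{-\alpha}.$$
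Let $q=1/(1-\beta)$, so that $\alpha q<1$. Fix $\eps\in(0,1)$ with $c_0\eps^\beta/q>2\eps$. Summing over dyadic times, we find $t_1\in(0,1)$, independent of $x$, such that the event $E=\{S_t\leq\eps t^q\text{ for all }t\leq t_1\}$ has probability at least $3/4$.

Let $x>0$ and $\tau=\inf\{t\colon X_t<\eps t^q\}$. On $E\cap\{\tau\leq t_1\}$ we would have
$$X_\tau\geq x+c_0\eps^\beta\tau^q/q-\eps\tau^q>\eps\tau^q,$$
which contradicts right-continuity. Hence $\PP(X_{t_1}\geq\eps t_1^q)\geq3/4$. Letting $x\to0^+$ and using (M2), we obtain a solution $X$ started at $0$ with the same property. Since $\kappa(-x,-z)=\kappa(x,z)$, the process $-X$ is also a solution, and it has a different law.

\medskip
(c) Let $\kappa(x,z)=1+\omega((|x|-2|z|)\vee0)$. Then $\theta_t(x)=x$ and $\LL=\LL^\nu+\mathcal R$, where
$$\mathcal Rf(x)=\int_{|z|<|x|/2}\big(f(x+z)-f(x)-zf'(x)\big)\,\omega(|x|-2|z|)\,\nu(z)dz\,.$$
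Let $f(x)=|x|^{\alpha-1}$ and $f_\eps=f*\varphi_\eps\in C_b^2(\R)$. Since $f$ is the Riesz kernel, $\LL^\nu f_\eps=-c_1\varphi_\eps$ for some $c_1>0$.

Suppose that a solution started at $0$ has densities that are bounded above on $\R$ and bounded below on $[-1,1]$, uniformly for $s\in[T/2,T]$. By Dynkin's formula,
$$
\int_{T/2}^T\EE\,\mathcal Rf_\eps(X_s)\,ds=\EE f_\eps(X_T)-\EE f_\eps(X_{T/2})+c_1\int_{T/2}^T\EE\,\varphi_\eps(X_s)\,ds\,.
$$
The right hand side is bounded as $\eps\to0^+$. For $|x|\leq2\eps$ we have $|\mathcal Rf_\eps(x)|\leq C/\eps$, because $|f_\eps''|\leq C\eps^{\alpha-3}$. So these $x$ contribute $O(1)$ to the left hand side. For $|x|>2\eps$ we have $\mathcal Rf_\eps(x)\geq0$ by convexity. Moreover, $\mathcal Rf_\eps(x)\to\mathcal Rf(x)\geq c\,\omega(|x|)/|x|$ for $x\neq0$. By Fatou's lemma the left hand side tends to infinity, a contradiction.
\qed

\section{Appendix -- Concentration functions and martingale problems}\label{s:app}

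Most of the following estimates are known, cf.\ \cite[Section~5]{GS2}. We include the short arguments.

\begin{lemma}\label{l:h}
\begin{enumerate}
\item[(a)] The functions $h$ and $\nu^*$ are non-increasing, while $\rho^2h(\rho)$ and $\rho^2K(\rho)$ are non-decreasing. We have $\nu\lesssim\nu^*$, $\nu^*(\rho)\leq2^{d+2}\nu^*(2\rho)$ and $h(\rho)=2\int_\rho^\infty K(u)\,du/u$. On bounded intervals $K\asymp h$.
\item[(b)] For $s\leq t\leq T$ we have $(s/t)^{1/\alpha}\lesssim r_s/r_t\leq(s/t)^{1/2}$. Moreover, $\sup_{t\leq T}th(Mr_t)\to0$ as $M\to\infty$.
\item[(c)] For $0<\rho\leq R\leq1$ we have $\int_{|z|<R}(|z|\land|z|^2/\rho)\nu(z)dz\lesssim\rho^\alpha R^{1-\alpha}h(\rho)$.
\end{enumerate}
\end{lemma}
\pf
(a) All claims but the last follow from the definitions and from $\nu^*(\rho)=\int_{|x|<1}|x|^2\nu(\rho x)dx$. For the last, note that $h(\rho)\geq K(\rho)\geq\lambda^2(h(\lambda\rho)-h(\rho))$ for $\lambda<1$, and use \eqref{e:wlsc} with a small $\lambda$.

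(b) The first claim follows from \eqref{e:wlsc} and (a). If $r_t\leq M^{-1/2}$, then $th(Mr_t)\leq th(\sqrt M\,r_t)\leq C_hM^{-\alpha/2}$. Otherwise $th(Mr_t)\leq Th(\sqrt M)$.

(c) The integral is $\lesssim\rho K(\rho)+\int_\rho^Rh(u)du$, and $h(u)\leq C_h(\rho/u)^\alpha h(\rho)$.
\qed

\noindent
{\bf Proof of Fact~\ref{f:1}.}
By Lemma~\ref{l:h}(c) and \eqref{e:wlsc}, for $r\leq1$,
\begin{equation}\label{e:bH}
|b_r(x)-b_r(y)|\lesssim|x-y|^\beta\Big(1+\int_{r\leq|z|<1}|z|\nu(z)dz\Big)\lesssim|x-y|^\beta\,r^\alpha h(r)\,.
\end{equation}
Thus \Az{} holds with $\omega(\rho)=c\,(\rho^\eta\land1)$.
\qed

\begin{lemma}\label{l:U}
Let $0<s\leq t\leq T$.
\begin{enumerate}
\item[(a)] We have $\rr_t(x)\asymp t\nu^*(r_t+|x|)$, $t\nu(x)\ind_{|x|\geq r_t}\lesssim\rr_t(x)$, $\int\rr_t\lesssim1$ and $\int_{|x|>R}\rr_t\lesssim th(R)$. Each of $\rr_t$ and $\Omega_t$ is comparable to $t\,w(r_t\vee|x|)$, for some continuous non-increasing $w$ with $w(\infty)=0$ and $w(\rho)\lesssim w(2\rho)$.
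\item[(b)] We have $\rr_s*\rr_t\lesssim\rr_t$, $\Omega_t*\rr_t\lesssim\Psi_t$ and $\Psi_t\lesssim\rr_t\land\ell(t)r_t^{-d}$.
\item[(c)] We have $\ell(0^+)=0$ and $\Gamma(T)<\infty$.
\end{enumerate}
\end{lemma}
\pf
(a) This follows from Lemma~\ref{l:h}(a). For $\rr_t$ take $w=\nu^*$. For $\Omega_t$ take $w(\rho)=\omega(1)\nu^*(\rho)$ if $\rho\geq1$, and the matching constant multiple of $\omega(\rho)\rho^{-d}h(\rho)$ if $\rho\leq1$. The latter function is non-increasing because $\omega$ is concave.

(b) Radial non-increasing functions $F,G\geq0$ satisfy
$$(F*G)(x)\leq\|F\|_1G(x/2)+\|G\|_1F(x/2)\,.$$
With (a) this gives the second bound, and also the first one for $|x|\geq r_t$. For $|x|<r_t$ we use $\rr_t\leq r_t^{-d}$. The third bound holds because $\omega$ is bounded and $\ell(t)\gtrsim r_t^d\,t\,w(r_t)$.

(c) For every $M\geq1$ we have $\ell(t)\leq c\,\omega((M+1)r_t)+c\,th(Mr_t)$, with $c$ independent of $M$. Hence $\ell(0^+)=0$. Furthermore $\ell(t)\lesssim t\int_{r_t}^\infty\omega(\rho)K(\rho)\,d\rho/\rho$, so by Fubini's theorem
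$$
\Gamma(T)\lesssim\int_0^\infty\omega(\rho)K(\rho)\Big(T\land\frac1{h(\rho)}\Big)\frac{d\rho}\rho\leq\int_0^1\omega(\rho)\frac{d\rho}\rho+T\omega(1)h(1)\,.
$$
\qed

We close with the standard facts on martingale problems used above, see \cite{St}, \cite[Sections~3.9, 4.4 and~4.5]{EK} and \cite[Theorem~II.2.42]{JS}. They concern operators \eqref{e:L} that satisfy \eqref{e:comp}, with $b$ bounded and with $b$ and $\kappa(\cdot,z)$ continuous.
\begin{enumerate}
\item[(M1)] For every initial law there is a non-exploding c\`adl\`ag solution. Every solution is a semimartingale with the characteristics read off from \eqref{e:L}, and Dynkin's formula holds on $C_b^2(\Rd)$.
\item[(M2)] Let $\LL_n$ have uniformly bounded coefficients, let $\LL_nf\to\LL f$ uniformly for $f\in C_c^\infty(\Rd)$, and let $x_n\to x$. Then solutions for $\LL_n$ started at $x_n$ form a tight sequence. Every limit point is a solution for $\LL$ started at $x$.
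\item[(M3)] If the initial law determines the one-dimensional distributions of every solution, then the problem is well posed and the solution is a strong Markov process.
\end{enumerate}

\end{document}
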